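\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Sp}{\mathrm{S}}
\newcommand{\tm}{\mathrm{t}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{\bf Baxter operators with deformed symmetry:\\ a proof by recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Baxter equation, the commutativity, the
factorization and the explicit action of the Baxter operators of spin chains
with trigonometrically or elliptically deformed $s\ell_2$ symmetry. In both
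cases the Baxter equation comes from Cramer's rule in $\C^2$. Read as a
recursion starting at a zero of its last coefficient, it determines the Baxter
operators, and this yields the other relations. Neither a star-triangle
relation nor a Yang-Baxter relation for the general $\RR$-operator is used.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The subject of this paper is the closed chain of $N$ sites, each carrying a
representation of generic spin $\ell$ of $\mathcal U_q(s\ell_2)$ or of the
Sklyanin algebra. Chicherin, Derkachov, Karakhanyan and Kirschner \cite{CDKK}
built two Baxter operators $\Q_1,\Q_2$ for these chains from the parameter
permutation operators of \cite{DKK,DS}. They derived the Baxter equation, a
similarity relation between $\Q_1$ and $\Q_2$, and the action of $\Q_2$ on a
generating function. Commutativity and the factorization of the general
transfer matrix were obtained by the scheme of \cite{CDKKI}. This approach needs
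the $\RR\LL\LL$ relations for the factors of the general $\RR$-operator,
Yang-Baxter relations among these factors, and the Coxeter (star-triangle)
relations. In the elliptic case the latter amount to the elliptic beta integral
\cite{Spi,BS}.

A more direct way to a Baxter equation is the pair propagation argument of
Baxter \cite{Baxter}. It was carried over to infinite-dimensional
representations in \cite{PG,Der}, to the elliptic chain by Zabrodin \cite{Zab},
and to trigonometric integral operators by Mangazeev \cite{Man}. In that method
commutativity is a separate problem. It is settled by an exchange identity for
integrals in \cite{Der} and by the elliptic Bailey transformation in \cite{Zab}.

We show that this second problem does not have to be solved separately. The
operators of \cite{CDKK} differ from one operator with a product kernel only by
multiplication with a function. For this kernel the Baxter equation takes a few
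lines, the same for both deformations. At a point where the last coefficient of
the equation vanishes, $\Q_i$ is the cyclic shift of the chain. From this point
the equation produces $\Q_i$ at infinitely many points, and these values
determine it. Commutativity, the similarity relation and the explicit action
all follow from this uniqueness.

Our calculation of the Baxter equation is a form of pair propagation, and we
claim no new principle for it. In the rational case the value $\Q=\PP$ and the
polynomial dependence on the spectral parameter are noted in \cite{Der}.
Recovering a Baxter operator from the transfer matrix is familiar in the
separation of variables for finite-dimensional representations \cite{Nic,MN}.
The device of expanding in the elliptic nome and testing rational functions on
a geometric progression is due to Rains \cite{Rains}. Rains and Rosengren
\cite{RR} used series in the nome to prove commutativity of $\Q$-operators of
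the Ruijsenaars model, by way of their eigenfunctions. The argument below needs
no information on the spectrum.

Section 2 contains the statement and the proof, based on four elementary
properties of the local building blocks. Sections 3 and 4 verify these
properties for the two deformations and write out the results. The classical
formulae that we quote are listed in the Appendix.

\section{Product kernel and Baxter equation}

\subsection{Operators and results}

We put $z\oplus a=zq^a$, $\eta=1$ in the trigonometric case and
$z\oplus a=z+a$, $q=e^{2\pi i\eta}$ in the elliptic case. Always $0<|q|<1$ and
$z\ominus a=z\oplus(-a)$. The spectral parameters are
\[
u_1=u-\eta(\ell+1),\qquad u_2=u+\eta\ell,\qquad c=u_2-u_1=\eta(2\ell+1),
\]
so that $\ell\to-\ell-1$ exchanges $u_1$ and $u_2$. In the elliptic case the
variable $u$ of \cite{CDKK} is twice ours. For columns $e,e'\in\C^2$ we write
$\br{e}{e'}=\det(e,e')=e^*e'$, where $e^*$ is the row $(-e_2,e_1)$.

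In both cases the $\LL$-operator has the form
\begin{equation}\label{L}
\LL(a,b)f(z)=\frac1{\rho(z)}\sum_{\sigma=\pm}\sigma\,
\xi(z\ominus\sigma b)\,\xi\big(z\oplus\sigma(a+\eta)\big)^*\,f(z\oplus\sigma\eta)
\end{equation}
with a column $\xi$ and a scalar function $\rho$. The transfer matrix is
\[
\tm(a,b)=\tr\, G\LL_1(a,b)\cdots G\LL_N(a,b),\qquad \tm(u)=\tm(u_1,u_2),
\]
where $G$ is a constant diagonal matrix such that $G\otimes G$ commutes with the
fundamental $\mathcal R$-matrix. We take for granted the standard consequence
$[\tm(u),\tm(v)]=0$ of the fundamental $\mathcal R\LL\LL$ relation
\cite{Baxter,Skl}. By cyclicity of the trace, $\tm(u)$ commutes with the shift
$\PP f(z_1,\dots,z_N)=f(z_N,z_1,\dots,z_{N-1})$.

The permutation operators are a one-site operator $\W(a)$ with kernel $w_a(z,x)$
and the multiplication $\Sp_{k0}(b)$ by a function $s_b(z_0,z_k)$, with $s_0=1$
and $s_bs_{-b}=1$. Following \cite{CDKK} we set
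\begin{gather*}
\RR^1_{k0}(u)=\Sp_{k0}(u_2)\,\W_0(u_1)\,\Sp_{k0}(-c),\qquad
\RR^2_{k0}(u)=\Sp_{k0}(c)\,\W_k(u_2)\,\Sp_{k0}(u_1),\\
\RR_{k0}=\RR^1_{k0}(u-v_1)\,\RR^2_{k0}(u-v_2),\\
\Q_i(u)=\tr_0\prod_{k=1}^N\PP_{k0}\RR^i_{k0}(u),\qquad
\mathrm T_s(u-v)=\tr_0\prod_{k=1}^N\PP_{k0}\RR_{k0}.
\end{gather*}
Here $\PP_{k0}$ permutes two variables, and $v_1,v_2$ are formed from $v,s$ as
$u_1,u_2$ are from $u,\ell$. The trace means integration of the product of
kernels over a closed chain of auxiliary variables $y_0=y_N,y_1,\dots,y_{N-1}$.
With outgoing variables $(z_k,y_{k-1})$ and incoming variables $(x_k,y_k)$ these
kernels are
\begin{align*}
\PP_{k0}\RR^1_{k0}:&\quad
s_{u_2}(z_k,y_{k-1})\,w_{u_1}(z_k,y_k)\,s_{-c}(y_k,x_k)\,\delta(y_{k-1},x_k),\\
\PP_{k0}\RR^2_{k0}:&\quad
s_{c}(z_k,y_{k-1})\,w_{u_2}(y_{k-1},x_k)\,s_{u_1}(z_k,x_k)\,\delta(z_k,y_k),\\
\PP_{k0}\RR_{k0}:&\quad
s_{u_2-v_1}(z_k,y_{k-1})\,w_{u_1-v_1}(z_k,y_k)\,
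w_{u_2-v_2}(y_{k-1},x_k)\,s_{u_1-v_2}(y_k,x_k).
\end{align*}
Let $\K(a,b)$ be the operator with kernel
$\prod_k s_b(z_k,x_k)\,w_a(z_k,x_{k+1})$, indices being taken modulo $N$. Put
$\cS(b)=\prod_k s_b(z_{k+1},z_k)$ and $\cT(a)=\prod_k\W_k(a)$. All three commute
with $\PP$. Multiplying the local kernels we read off
\begin{gather}
\Q_1(u)=\K(u_1,u_2)\,\cS(-c),\qquad \Q_2(u)=\cS(c)\,\K(u_2,u_1),\label{QK}\\
\mathrm T_s(u-v)=\K(u_1-v_1,u_2-v_1)\,\PP^{-1}\,\K(u_2-v_2,u_1-v_2).\label{TK}
\end{gather}

The following properties are checked in Sections 3 and 4. In them
$\sigma,\sigma'=\pm$, and $g,h$ are non-zero constants.
\begin{enumerate}
\item $\br{\xi(z\oplus a)}{\xi(z\ominus a)}=\rho(z)\,[a]$ with a function $[a]$
such that $[0]=0$.
\item The recurrence relations
\begin{align}
s_b(z\oplus\sigma\eta,x)&=g\,\br{\xi(x)}{G\xi(z\oplus\sigma b)}\;s_{b-\eta}(z,x),
\label{recS}\\
[a]\,w_{a-\eta}(z\oplus\sigma\eta,x)&=h\,\br{\xi(x)}{\xi(z\ominus\sigma a)}\;w_a(z,x).
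\label{recW}
\end{align}
\item With
$\Lambda_{a,b}=\br{\xi(x\oplus\sigma(a+\eta))}{G\xi(z\ominus\sigma'b)}$,
\begin{equation}\label{link}
\frac{s_{c}(z\oplus\sigma'\eta,\,x\oplus\sigma\eta)}{s_{c}(z,x)}
=\frac{\Lambda_{b,a}}{\Lambda_{a,b}}\qquad\text{if } b-a=c .
\end{equation}
\item The operators act on formal Laurent series in a parameter $\e$, and $w_0$
is the kernel of the identity. At each order in $\e$, the matrix elements of
$\Q_1(u)$ and $\Q_2(u)$ are rational functions of $\zeta$ times one common
scalar $\varphi(u)$. Here $\zeta=q^u$ or $\zeta=e^{2\pi iu}$, respectively, so
that $u\to u+\eta$ multiplies $\zeta$ by $q$. If $u_1$ or $u_2$ lies in
$\eta\Z$, these rational functions are regular and $\varphi$ is finite and
non-zero.
\end{enumerate}
The parameter $\e$ is a twist or a root of the nome. It is given its numerical
value in Subsections \ref{qexpl} and \ref{ellexpl}.

\medskip\noindent
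{\bf Main result.} {\it Let $\kappa=g/h$ and $\Delta(a,b)=\det G\cdot[a][b]$.
The operators $\Q_1,\Q_2$ obey the Baxter equation
\begin{equation}\label{BE}
\tm(u)\,\Q_i(u)=\kappa^{-N}\Q_i(u+\eta)+\kappa^N\Delta^N(u_1,u_2)\,\Q_i(u-\eta).
\end{equation}
The operators $\tm$, $\Q_1$, $\Q_2$, $\mathrm T_s$, $\PP$ commute with each other
for all values of the spectral parameters, and}
\begin{gather}
\PP\,\mathrm T_s(u-v)=\Q_1(u-v_1)\,\Q_2(u-v_2),\label{fact}\\
\cT(c)\,\Q_2(u|\ell)=\Q_1(u|-\ell-1)\,\cT(c),\qquad \cT(c)^{-1}=\cT(-c),\label{sim}\\
\Q_2(u)\,\cT(-c)=\K(u_1,u_2).\label{gen}
\end{gather}

The kernel of $\cT(-c)$ is the generating function of \cite{CDKK}, so
(\ref{gen}) is the explicit action of $\Q_2$. The factorization (\ref{fact}) is
immediate from (\ref{QK}), (\ref{TK}) and $\cS(-c)\cS(c)=1$.

\subsection{Baxter equation}\label{baxter}

At site $k$ the $\LL$-operator acts on the factor
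$f(z)=s_b(z,x)\,w_a(z,x')$ of the kernel of $\K(a,b)$, where $z=z_k$, $x=x_k$,
$x'=x_{k+1}$. Introduce the columns
\[
\nu_\sigma=G\xi(z\ominus\sigma b)\,s_b(z\oplus\sigma\eta,x),\qquad
\omega_\sigma=\xi\big(z\oplus\sigma(a+\eta)\big)\,w_a(z\oplus\sigma\eta,x').
\]
By (\ref{L}),
\[
\rho(z)\,G\LL f=\nu_+\omega_+^*-\nu_-\omega_-^*
=(\nu_+-\nu_-)\,\omega_+^*+\nu_-\,(\omega_+-\omega_-)^* .
\]
Insert (\ref{recS}) and (\ref{recW}) into the two differences and use Cramer's
rule
\[
\br{e}{e_+}\,e_--\br{e}{e_-}\,e_+=-\br{e_+}{e_-}\,e,
\]
first with $e=\xi(x)$, $e_\sigma=G\xi(z\oplus\sigma b)$ and then with
$e=\xi(x')$, $e_\sigma=\xi(z\ominus\sigma(a+\eta))$. Property 1 evaluates
$\br{e_+}{e_-}$, and we get
\begin{equation}\label{local}
G\LL f=-g\det G\,[b]\,s_{b-\eta}(z,x)\;\xi(x)\,\omega_+^*
\;+\;h\,w_{a+\eta}(z,x')\;\nu_-\,\xi(x')^* .
\end{equation}
Now multiply (\ref{local}) over the sites and take the trace. The second term at
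site $k$ followed by the first term at site $k+1$ gives
$\xi(x_{k+1})^*\xi(x_{k+1})=0$. On a closed chain every mixed product contains
such a pair, so only the two pure products remain. Their contractions are
\[
\omega_+^*\,\xi(x')=-h^{-1}[a]\,w_{a-\eta}(z,x'),\qquad
\xi(x)^*\,\nu_-=g^{-1}s_{b+\eta}(z,x).
\]
The first is (\ref{recW}) at the point $z\oplus\eta$ with $\sigma=-$. The second
is (\ref{recS}) for $s_{b+\eta}$ at the point $z\ominus\eta$ with $\sigma=+$.
Hence
\begin{equation}\label{BK}
\tm(a,b)\,\K(a,b)=\kappa^{-N}\K(a+\eta,b+\eta)
+\kappa^N\Delta^N(a,b)\,\K(a-\eta,b-\eta).
\end{equation}
By (\ref{QK}) this is (\ref{BE}) for $\Q_1$.

For $\Q_2$, write $\tm(a,b)$ as a sum over the signs $\sigma_1,\dots,\sigma_N$ in
(\ref{L}). The coefficient of the shift $z_k\to z_k\oplus\sigma_k\eta$ is
$\prod_k\sigma_k/\rho(z_k)$ times one factor $\Lambda_{a,b}$ for each link
$(x,z)=(z_k,z_{k+1})$. Thus (\ref{link}) says that
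$\tm(u_1,u_2)\,\cS(c)=\cS(c)\,\tm(u_2,u_1)$. Since $\Delta$ is symmetric,
(\ref{BK}) with $(a,b)=(u_2,u_1)$ gives (\ref{BE}) for $\Q_2$.

\subsection{Commutativity and explicit action}\label{unique}

The rest follows from a uniqueness statement.

\medskip\noindent
{\it Let an operator $X(u)$ solve (\ref{BE}) and depend on $u$ as in property 4.
If $X$ vanishes at $u_1=0$ or at $u_2=0$, then it vanishes identically.}

\medskip\noindent
Indeed, call this point $u^\circ$. There $\Delta=0$, so (\ref{BE}) gives
$X(u^\circ+\eta)=0$, and by induction $X(u^\circ+n\eta)=0$ for all $n\ge0$. At
each order in $\e$, a matrix element of $X/\varphi$ is then a rational function
of $\zeta$ with infinitely many zeros.

The initial values come from $\K(0,b)=\cS(b)\PP$ and $\K(a,0)=\cT(a)\PP$:
\[
\Q_1\big|_{u_1=0}=\PP,\qquad \Q_2\big|_{u_2=0}=\PP,\qquad
\Q_2\big|_{u_1=0}=C\,\PP,\quad\text{where } C=\cS(c)\cT(c).
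\]

Let $Y$ be independent of $u$ and commute with $\PP$ and with all $\tm(u)$. Then
$[Y,\Q_i(u)]$ solves (\ref{BE}) and vanishes at $u_i=0$, so it is zero. Taking
$Y=\tm(v)$ shows that the Baxter operators commute with the transfer matrix. We
may therefore take $Y=\Q_j(v)$, which shows that they commute with each other.
By (\ref{fact}) this proves all the commutation relations.

Next, $\Q_1(u)C-\Q_2(u)$ solves (\ref{BE}) and vanishes at $u_1=0$. As $C\PP$ is
a value of $\Q_2$, we obtain $\Q_2(u)=\Q_1(u)C=C\Q_1(u)$. By (\ref{QK}) this
reads
\begin{equation}\label{second}
\Q_2(u)=\K(u_1,u_2)\,\cT(c),\qquad \K(u_2,u_1)=\cT(c)\,\Q_1(u).
\end{equation}
At $u_2=0$ the first equation becomes $\cT(-c)\cT(c)=1$, and $\ell\to-\ell-1$
gives the product in the other order. The first equation is now (\ref{gen}). The
second, with $\ell\to-\ell-1$, gives $\Q_1(u|-\ell-1)=\cT(c)\K(u_1,u_2)$, and
together with the first this is (\ref{sim}). The main result is thus reduced to
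properties 1--4.

\section{Trigonometric deformation case}

\subsection{Trigonometric $\LL$-operator and permutation operators}

The $\LL$-operator of \cite{CDKK} is (\ref{L}) with
\[
\xi(z)=\begin{pmatrix}1\\ z\end{pmatrix},\qquad \rho(z)=-z,\qquad [a]=q^a-q^{-a}.
\]
Since $\br{\xi(x)}{\xi(y)}=y-x$, property 1 holds. We insert the twist
$G=\mathrm{diag}(1,\e)$ and put
\[
s_b(z,x)=x^b\,\frac{(\e q^{1-b}z/x;q^2)}{(\e q^{1+b}z/x;q^2)},\qquad
\W(a)\,z^r=\frac{\gamma(r-a)}{\gamma(r)}\,z^{r-a},\qquad
\gamma(r)=q^{r^2/2}(q^{2r+2};q^2).
\]
At $\e=1$ these are the operators $\Sp^2$ and $\W$ from which $\Q_1,\Q_2$ are
built in \cite{CDKK}. (The modified operator $\Sp'^2$, which serves there in the
appendices to recover $\LL$ from $\RR$, is not considered here.)

We work first in the space
\[
V_\alpha=(z_1\cdots z_N)^\alpha\,\C[z_1^{\pm1},\dots,z_N^{\pm1}]((\e)),
\]
with $\alpha$ such that $\gamma$ has no zeros on $\alpha+\Z$ and $\alpha-c+\Z$.
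The operators $\cS(-c)$ and $\cT(c)$ map $V_\alpha$ to $V_{\alpha-c}$, while
$\tm$ and $\Q_i$ preserve $V_\alpha$. Integration means taking the constant term,
and
\begin{equation}\label{qw}
w_a(z,x)=\sum_{r\in\beta+\Z}\frac{\gamma(r)}{\gamma(r+a)}\,z^r\,x^{-r-a},
\end{equation}
where $\beta+\Z$ is the class of exponents in the image. Thus $\beta=\alpha$ in
$\Q_1$ and $\beta=\alpha-c$ in $\Q_2$. At each order in $\e$ these bilateral
series are multiplied only by Laurent polynomials, and by each other in
different variables. All products in Section 2 are therefore defined.

\subsection{Trigonometric recurrence relations}

The definition of $s_b$ gives
$s_b(q^\sigma z,x)=(x-\e q^{\sigma b}z)\,s_{b-1}(z,x)$, which is (\ref{recS})
with $g=-1$. In (\ref{recW}) take $h=q^{-1/2}$, compare the coefficients of
$z^r$ and use $\gamma(r-1)=-q^{1/2}[r]\,\gamma(r)$. What remains is the identity
$[a]\,q^{\sigma r}=[r+a]-q^{-\sigma a}[r]$.

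In (\ref{link}) we have $\Lambda_{a,b}=\e q^{-\sigma'b}z-q^{\sigma(a+1)}x$, and
both sides are equal to
\[
q^{\sigma c}\quad\text{if }\sigma'=\sigma,\qquad\qquad
q^{\sigma c}\,\frac{x-\e q^{-\sigma(c+1)}z}{x-\e q^{\sigma(c-1)}z}
\quad\text{if }\sigma'=-\sigma .
\]

At each order in $\e$, a matrix element of $\Q_1$ or $\Q_2$ is a finite sum.
Each term is a Laurent polynomial in $q^u$ times $N$ factors
$\gamma(\beta+m)/\gamma(\alpha+u_1+m)$ with $m\in\Z$. The ratio
$\gamma(\alpha+u_1)/\gamma(\alpha+u_1+m)$ is rational in $q^u$, so property 4
holds with $\varphi=\gamma(\alpha+u_1)^{-N}$. The regularity follows from the
choice of $\alpha$.

\subsection{Explicit form of the trigonometric relations}\label{qexpl}

The Verma modules correspond to $\alpha=0$. For generic $u$ and $\ell$ the
matrix elements just described are continuous there, and so are those of
$\cT(-c)\colon V_{\alpha-c}\to V_\alpha$. Hence the main result holds at
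$\alpha=0$, with (\ref{sim}) written as
\[
\Q_2(u|\ell)\,\cT(-c)=\cT(-c)\,\Q_1(u|-\ell-1).
\]
Now $\gamma(m)=0$ for negative integers $m$. So $\cT(-c)$ annihilates the
monomials $\prod_kz_k^{m_k-c}$ having some $m_k<0$ and maps the span of the
others bijectively onto the polynomials. The last relation is a similarity on
the quotient by this kernel.

For the same reason $\K(u_1,u_2)$ takes polynomial values. By (\ref{QK}) and
(\ref{gen}), both $\Q_1$ and $\Q_2$ therefore preserve polynomials. For
$\beta=0$ the $q$-binomial formula (\ref{qbin}) sums (\ref{qw}):
\[
w_a(z,x)=x^{-a}\,\frac{\gamma(0)}{\gamma(a)}\,
\frac{(q^{2+a}z/x;q^2)}{(q^{-a}z/x;q^2)} .
\]
With $x_k=q/\lambda_k$, equation (\ref{gen}) becomes
\begin{equation}\label{qgen}
\Q_2(u)\prod_{k=1}^N\frac{(q^{-2\ell}\lambda_kz_k;q^2)}{(q^{2\ell}\lambda_kz_k;q^2)}
=\left(\frac{\gamma(-c)}{\gamma(u_1)}\right)^{\!N}\prod_{k=1}^N
\frac{(\e q^{-u-\ell}\lambda_kz_k,\;q^{u-\ell}\lambda_{k+1}z_k;q^2)}
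{(\e q^{u+\ell}\lambda_kz_k,\;q^{-u+\ell}\lambda_{k+1}z_k;q^2)} .
\end{equation}

It remains to remove the twist. The operators $\tm$ and $\Q_i$ preserve the
total degree, so on polynomials we have identities between finite matrices of
power series in $\e$. By (\ref{qgen}) the entries of $\Q_2$ are polynomials in
$\e$. An entry of $\Q_1$ is a finite combination, with coefficients polynomial
in $\e$, of Laurent coefficients of $\cS(-c)$. By (\ref{qbin}) these are
monomials in $\e$ times series
\[
\sum_{n\ge0}(\e q^{-2\ell})^{Nn}\prod_{k=1}^N
\frac{(q^{2c};q^2)_{n+d_k}}{(q^2;q^2)_{n+d_k}},\qquad d_k\ge0 .
\]
Such a series converges for $|\e q^{-2\ell}|<1$. For large $n$ the product is a
convergent power series in $q^{2n}$. Hence the sum continues meromorphically to
all $\e$, with poles only at $(\e q^{-2\ell})^N=q^{-2j}$, $j\ge0$.

For generic $\ell$ we may therefore put $\e=1$. Since $\kappa=-q^{1/2}$, we get
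\[
\tm(u)\,\Q_i(u)=(-1)^Nq^{-N/2}\,\Q_i(u+1)
+(-1)^Nq^{N/2}\,[u_1]^N[u_2]^N\,\Q_i(u-1).
\]
This equation and (\ref{qgen}) at $\e=1$ are the trigonometric formulae of
\cite{CDKK}. All relations extend by continuity to every $u$ and $\ell$ at which
the operators involved are finite.

\section{Elliptic deformation case}

\subsection{Elliptic $\LL$-operator and permutation operators}

In the notation of the Appendix, the operator $\sigma_3\LL$ used in \cite{CDKK}
is $G\LL$ with
\[
\xi(z)=\begin{pmatrix}(z)_3\\ -(z)_4\end{pmatrix},\qquad
\rho(z)=\theta_1(2z),\qquad [a]=2\theta_1(2a),\qquad G=\sigma_3 .
\]
By (\ref{bilin}) we have $\br{\xi(x)}{\xi(y)}=2\theta_1(x\mp y)$, which gives
property 1, and $\br{\xi(x)}{G\xi(y)}=2\theta_4(x\mp y)$. The permutation
operators \cite{DS,CDKK} are given by
\begin{gather*}
s_b(z,x)=\Gamma(\mp z\mp x+b+\eta+\tfrac\tau2),\\
w_a(z,x)=\frac{(p;p)(q^2;q^2)}{2}\;e^{-\frac{\pi i}{\eta}(z^2-x^2)}\,
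\frac{\Gamma(\mp z\mp x-a)}{\Gamma(-2a)\,\Gamma(\mp2x)},
\end{gather*}
with integration over $0\le x\le1$.

\subsection{Elliptic recurrence relations}

The functions $\xi$, $s_b$, $w_a$ are even in each variable, so it suffices to
take $\sigma=\sigma'=+$. In each of the following ratios, two of the four gamma
functions depending on both $z$ and $x$ cancel. The other two are shifted by
$\pm2\eta$, and (\ref{shift}) gives
\begin{gather*}
\frac{s_b(z+\eta,x)}{s_{b-\eta}(z,x)}=\frac{\theta_4(z+b\mp x)}{(p;p)^2},\qquad
\frac{w_{a-\eta}(z+\eta,x)}{w_a(z,x)}
=-\RR(\tau)\,e^{-\pi i\eta}\,\frac{\theta_1(z-a\mp x)}{\theta_1(2a)},\\
\frac{s_c(z+\eta,x+\eta)}{s_c(z,x)}
=\frac{\theta_4(x+z+\eta+c)}{\theta_4(x+z+\eta-c)} .
\end{gather*}
The first two are (\ref{recS}) and (\ref{recW}) with $g=\frac12(p;p)^{-2}$ and
$h=\RR(\tau)e^{-\pi i\eta}$. The third is (\ref{link}), because
$\Lambda_{a,b}=2\theta_4(x+z+\eta-c)\,\theta_4(x-z+\eta+a+b)$.

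Subsection \ref{baxter} now proves the Baxter equation as an identity of
meromorphic kernels, for all $\tau$, $\eta$, $\ell$. With
$\kappa_0=2\kappa=-\RR(\tau)e^{\pi i\eta+\pi i\tau/2}$ it reads
\begin{equation}\label{ellBE}
\tm(u)\,\Q_i(u)=(2/\kappa_0)^{N}\,\Q_i(u+\eta)
+\big(-2\kappa_0\,\theta_1(2u_1)\,\theta_1(2u_2)\big)^N\,\Q_i(u-\eta).
\end{equation}
The minus sign is $\det\sigma_3$. It is missing in the equation printed in
\cite{CDKK}, although the last step of the calculation there, done with the
recurrence relation quoted for it, produces this sign as well. For even $N$ the
two equations coincide.

\subsection{Expansion in the nome}

For property 4 we put $\e=p^{1/8}$ and use the space
\[
V=e^{-\frac{\pi i}{\eta}\sum_kz_k^2}\;\C[\cos2\pi z_1,\dots,\cos2\pi z_N]((\e)).
\]
The transfer matrix preserves $V$. Indeed, apart from the Gaussian, the sum over
signs gives at each order a trigonometric polynomial that is odd in every $z_k$.
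It is divisible by the factors $\sin2\pi z_k$ of the denominators
$\theta_1(2z_k)$.

Write $\Gamma(z)=\widetilde\Gamma(z)/(e^{2\pi iz};q^2)$. By (\ref{Gamma}), both
$\widetilde\Gamma(z)$ and $\Gamma(z+\frac\tau2)$ have the form $1+O(\e)$, with
coefficients that are Laurent polynomials in $e^{2\pi iz}$. Moreover
$\widetilde\Gamma(0)=1/(p;p)$. With $y=e^{-2\pi ia}$ and the Poisson kernel
(\ref{Poisson}),
\[
w_a(z,x)=e^{-\frac{\pi i}{\eta}(z^2-x^2)}\,\Pi_y(z,x)\,E_a(z,x),\qquad
E_a(z,x)=\frac{(p;p)\,\widetilde\Gamma(\mp z\mp x-a)}
{\widetilde\Gamma(-2a)\,\widetilde\Gamma(\mp2x)} .
\]
The coefficients of $E_a$ and $s_b$ are polynomials in $\cos2\pi z$ and
$\cos2\pi x$, and Laurent polynomials in $e^{2\pi ia}$ and $e^{2\pi ib}$. By
(\ref{Rogers}), integration with $\Pi_y$ maps polynomials to polynomials, depends
polynomially on $y$, and is the identity at $y=1$.

Consequently $\W(a)$ and $\K(a,b)$ act on $V$, with matrix elements that are
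Laurent polynomials in $e^{2\pi ia}$, $e^{2\pi ib}$ at each order. This defines
them for all $a,b$. Since $E_0(z,z)=1$, the kernel $w_0$ acts as the identity.
So property 4 holds with $\varphi=1$. The kernel identity (\ref{BK}) can be
integrated order by order if $|y|<|q|$. It then holds on $V$ for all $a,b$ by
polynomiality, and Subsection \ref{unique} applies.

\subsection{Explicit form of the elliptic relations}\label{ellexpl}

The integrals over real variables represent the operators when
$\operatorname{Im}a<0$ for each $w_a$ and
$\operatorname{Im}(b+\eta+\frac\tau2)>0$ for each $s_b$ under the integral sign.
Where $\tm$ occurs, these inequalities need a margin that allows for the shifts
by $\eta$. The conditions persist when $|\e|$ decreases. The integrals are
therefore meromorphic in $\e$ on a disc about $0$ containing the given value, and
their expansions are the series used above. Thus the main result holds for the
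integrals themselves, and for their analytic continuations in the parameters.

Polynomials in the $\cos2\pi x_k$ are dense among continuous even periodic
functions, so the relations also hold between the kernels. In particular, for
$\operatorname{Im}c>0$, $\operatorname{Im}u_2<0$ and
$\operatorname{Im}(u_1+\eta+\frac\tau2)>0$, and elsewhere by continuation,
(\ref{gen}) is the formula
\begin{multline*}
\Q_2(u)\prod_{k=1}^Ne^{-\frac{\pi i}{\eta}z_k^2}\,\Gamma(\mp z_k\mp\lambda_k+c)\\
=\left(\frac{\Gamma(2c)}{\Gamma(-2u_1)}\right)^{\!N}
\prod_{k=1}^Ne^{-\frac{\pi i}{\eta}z_k^2}\,
\Gamma(\mp z_k\mp\lambda_k+u_2+\eta+\tfrac\tau2)\,
\Gamma(\mp z_k\mp\lambda_{k+1}-u_1),
\end{multline*}
which was obtained in \cite{CDKK} from the elliptic beta integral.

\section{Summary}

For both deformations the properties of the Baxter operators come from two
steps. The local formula (\ref{local}) gives the Baxter equation. The fact that
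a non-zero rational function has finitely many zeros gives commutativity and
the relations between $\Q_1$, $\Q_2$ and the generating function. The only
integrability input is the commutativity of the ordinary transfer matrices.

The intertwining property of $\W$, its inversion formula and the Coxeter
relations are not assumed. In \cite{CDKK} the Coxeter relations serve to pass
from the form $\Sp\W\Sp$ of $\RR^i$ to the form $\W\Sp\W$. Their consequence for
the closed chain appears here as the result (\ref{second}). As in \cite{CDKK},
no Hilbert space structure is claimed, and the reduction to finite-dimensional
representations is not treated.

\appendix
\section{Special functions}

We use $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$ and $(x;q)=(x;q)_\infty$. Several
arguments, or signs $\mp$, denote products. The $q$-binomial formula \cite{Ism}
is
\begin{equation}\label{qbin}
\sum_{n\ge0}\frac{(A;q^2)_n}{(q^2;q^2)_n}\,x^n=\frac{(Ax;q^2)}{(x;q^2)},
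\qquad |x|<1 .
\end{equation}
Let $p=e^{2\pi i\tau}$, $\theta_j(z)=\theta_j(z|\tau)$ and
$(z)_j=\theta_j(z|\frac\tau2)$. The standard bilinear relations are
\begin{equation}\label{bilin}
2\theta_1(x\mp y)=(x)_4(y)_3-(x)_3(y)_4,\qquad
2\theta_4(x\mp y)=(x)_4(y)_3+(x)_3(y)_4 .
\end{equation}
With $Z=e^{2\pi iz}$ and $q=e^{2\pi i\eta}$, the elliptic gamma function is
\begin{equation}\label{Gamma}
\Gamma(z)=\prod_{n,m\ge0}\frac{1-p^{n+1}q^{2m+2}Z^{-1}}{1-p^nq^{2m}Z}.
\end{equation}
It satisfies $\Gamma(z)\Gamma(2\eta+\tau-z)=1$, and the product formulae for
$\theta_1$ and $\theta_4$ give
\begin{equation}\label{shift}
\frac{\Gamma(z+2\eta)}{\Gamma(z)}=\RR(\tau)\,e^{\pi iz}\theta_1(z),\qquad
\frac{\Gamma(z+\frac\tau2+2\eta)}{\Gamma(z+\frac\tau2)}=\frac{\theta_4(z)}{(p;p)},
\qquad \RR(\tau)=\frac{-i\,e^{-\pi i\tau/4}}{(p;p)} .
\end{equation}
Finally, with $X=e^{2\pi ix}$, put
\begin{equation}\label{Poisson}
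\Pi_y(z,x)=\frac{(q^2,\,y^2,\,X^2,\,X^{-2};q^2)}
{2\,\big(yZX,\;yZ/X,\;yX/Z,\;y/(ZX);q^2\big)} .
\end{equation}
Let $H_n$ be the continuous $q$-Hermite polynomial of degree $n$ with base $q^2$.
The orthogonality relation and Rogers' formula for the Poisson kernel
\cite[Section 13.1]{Ism}, both analytic in $q$, give
\begin{equation}\label{Rogers}
\int_0^1\Pi_y(z,x)\,H_n(\cos2\pi x)\,dx=y^n\,H_n(\cos2\pi z),
\qquad |yZ^{\pm1}|<1 .
\end{equation}

\end{document}
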